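\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\En}{\mathcal E}
\newcommand{\Ov}{\mathcal O}
\newcommand{\vs}{\varsigma}
\newcommand{\dr}{\mathrm d}
\newcommand{\dk}{\,\bar{\mathrm d}k}
\newcommand{\Nd}{N^{\frac{d-2}{2}}}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\hat}{\widehat}

\title[RWRE fluctuations by an energy estimate]{Random walks in space-time random media: a short proof of the subcritical fluctuation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
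\subjclass[2020]{Primary 60K37; Secondary 60F17, 60H15.}
\keywords{Random walks in random environments; Stochastic flows of kernels; Gaussian fluctuations; Energy estimates.}

\begin{document}

\begin{abstract}
Drillick and Parekh showed that the tilted quenched density of a random walk in a space-time random medium has Gaussian fluctuations, in every dimension, from the bulk up to a critical scale in the tail. We give a short and self-contained proof of their theorem, for the same models and initial data and in a stronger topology.

The proof rests on one energy estimate. A regularized $H^{-1}$ norm of the density dissipates at a rate given by the replica overlap, and a slightly higher power of that norm still dissipates. This replaces the invariance principle, the heat kernel bounds and the limit theorems for interacting $k$-point motions. In $d=2$ it also reaches the whole subcritical window, up to the point where the limiting variance diverges.
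\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a space-time random medium, a walker draws each step from a fresh random transition kernel. Its law given the kernels, the \emph{quenched density}, is a random measure. One can examine this measure in the bulk, at distance $N^{1/2}$ from the mean after $N$ steps, or farther out by applying an exponential tilt.

Drillick and Parekh \cite{DP25} proved that for a very general class of such walks (RWRE) the fluctuations solve an additive-noise stochastic heat equation, as long as the tilt stays below a dimension-dependent critical size. Their proof studies the tilted motion of $k$ walkers for every $k$. For this they develop a theory of Markov chains with short-range interactions, including an invariance principle, heat kernel bounds and Erd\H os--Taylor type limit theorems. The present paper does the following.
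\begin{enumerate}
\item It proves the fluctuation theorems of \cite{DP25}, in all dimensions and regimes at once, without that theory. We follow only the difference of two walkers over time. Four walkers appear for a single step.
\item In $d=2$ it removes the smallness condition at the critical scale, as was expected in \cite{DP25}.
\end{enumerate}
No result of \cite{DP25} is used in the proofs.

\subsection{Background}
Gaussian behavior in the bulk was established in \cite{BMP97,BRAS06,Yu16}, and for Kraichnan flows in every dimension in \cite{KLM25}. At the other extreme, solvable models in $d=1$ have Tracy--Widom fluctuations in the large deviation regime \cite{BC17}. The crossover in $d=1$ is the KPZ equation, as predicted in \cite{LDT17} and proved in \cite{DDP24,Par24}. The crossover in $d=2$ has recently been identified, for a class of models, as the critical stochastic heat flow \cite{DHP26}. The theorem of \cite{DP25} describes the regimes below these crossovers.

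\subsection{Definition and assumptions for the model}
Let $I$ be a closed subgroup of $\R^d$. Let $K_1,K_2,\dots$ be random Markov kernels on $I$ that are weakly continuous in the starting point. The \emph{annealed steps} $(U_1,\dots,U_m)$ from $x_1,\dots,x_m\in I$ are random vectors with joint law $\E[\bigotimes_j K_1(x_j,x_j+\cdot)]$. For the two starting points $(z,0)$ we call them $(U,V)$ and write $\mathbf E_z$ and $\Cov_z$. Covariances are bilinear, also for complex variables.

\begin{ass}\label{a1}
\leavevmode
\begin{enumerate}
\item The kernels $K_r$ are i.i.d.
\item The law of $K_1$ is invariant under translations of $I$.
\item The law $\mu=\E K_1(0,\cdot)$ has identity covariance, and $\int e^{z_0|u|}\mu(\dr u)<\infty$ for some $z_0>0$.
\item\label{a4} The moments of $K_1(0,\cdot)$ of order less than $p$ are a.s.\ deterministic, and $p\ge1$ is the largest integer with this property.
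\item\label{a5} For $m\in\{2,4\}$, replacing $U_i$ by an independent copy changes the law of $(U_1,\dots,U_m)$ by at most $C\exp(-c\min_{j\ne i}|x_i-x_j|)$ in total variation.
\item\label{a6} The law $P_0(z,\cdot)$ of $z+U-V$ is continuous in $z$ in total variation. From any point, the chain $P_0$ reaches any nonempty open set with positive probability.
\end{enumerate}
\end{ass}

These are the assumptions of \cite{DP25}, except that Item \eqref{a5} is imposed there for all $m$ and all partitions of the walkers.

\subsection{Setup and main results}
Put $M(\vs)=\int e^{\vs\cdot u}\mu(\dr u)$. Fix tilts $\vs=\vs_N\in\R^d$ and initial laws $\nu_N$ on $I$, and let $b=\nabla\log M(\vs)$. The tilted quenched density, seen from the moving frame, is the measure
\[
Z_r(\phi)=\frac{\int e^{\vs\cdot x}\,\phi(x-rb)\,(\nu_NK_1\cdots K_r)(\dr x)}{M(\vs)^{r}\int e^{\vs\cdot x}\nu_N(\dr x)} .
\]
Let $\mathfrak H^N(r/N,\phi)=Z_r(\phi(N^{-1/2}\,\cdot))$, interpolated linearly in time.

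\begin{defn}[Good initial data]\label{good}
The initial data are \emph{good} if the probability measures $\mathfrak m_N=\mathfrak H^N(0,\cdot)$ converge weakly to some $\mathfrak m$ and, for some $\varepsilon>0$,
\[
\|\mathfrak m_N*G_t\|_\infty\le Ct^{\varepsilon-1}\qquad (N^{-1}\le t\le 1).
\]
Here $G_t$ is the standard heat kernel. We do not need the exponential tail bound that is also assumed in \cite{DP25}.
\end{defn}

The noise coefficients involve the tilted difference kernel and two functions on $I$:
\[
P_\vs f(z)=\frac{\mathbf E_z[e^{\vs\cdot(U+V)}f(z+U-V)]}{M(\vs)^2},\qquad
\vartheta_\vs=P_\vs1-1,\qquad
\zeta_{w,w'}(z)=\frac{\Cov_z\big((w\cdot U)^p,(w'\cdot V)^p\big)}{(p!)^2}.
\]
The group $I$ spans $\R^d$, so we may normalize its Haar measure $\lambda$ to agree asymptotically with Lebesgue measure on large balls. A measure on $I$ has \emph{density $\kappa$} if it equals $(\kappa+f_0)\lambda$ plus a finite measure, with $f_0\in C_0(I)$. By Proposition \ref{inv}, $P_v$ has a unique invariant measure $\Pi_v$ of density one if $v=0$, or if $d\ge3$ and $|v|$ is small. Set
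\[
\gamma(v)^2=\Pi_0(\zeta_{v,v}),\qquad
\Sigma_{\alpha\beta}=\frac1{\alpha!\,\beta!}\int\Cov_z(U^\alpha,V^\beta)\,\Pi_0(\dr z)\quad(|\alpha|=|\beta|=p).
\]

Let $\ell_n$ equal $\sqrt n$, $\log n$ or $1$ according as $d=1$, $d=2$ or $d\ge3$. The four regimes are as follows.
\begin{itemize}
\item \textbf{Regime A (bulk).} $N^{1/2}\vs_N\to v$.
\item \textbf{Regime B.} $N^{1/2}|\vs_N|\to\infty$, $\ \ell_N|\vs_N|^{2p}\to0$ and $\vs_N/|\vs_N|\to v$.
\item \textbf{Regime C.} $d=2$, $\ (\log N)^{1/(2p)}\vs_N\to v\neq0$ and $\gamma(v)^2<4\pi$.
\item \textbf{Regime D.} $d\ge3$, $\ \vs_N\to v$ and $0<|v|<\epsilon_{\rm thr}$, a constant depending only on the model.
\end{itemize}
Put $\theta_N=N^{-1/2}$ in Regime A and $\theta_N=|\vs_N|$ otherwise. The fluctuation field is
\[
\mathfrak F^N=\mathscr B_N(\mathfrak H^N-\E\mathfrak H^N),\qquad \mathscr B_N=N^{\frac{d-2}4}\theta_N^{-p}.
\]
Let $\vs_\infty=\lim\vs_N$, which is $0$ outside Regime D. Write $\Pi=\Pi_{\vs_\infty}$ and $\mathsf H=\nabla^2\log M(\vs_\infty)$. Let $\mathfrak h_t$ be the convolution of $\mathfrak m$ with the centered Gaussian law of covariance $t\mathsf H$. Finally let $\Lambda=(1-\gamma(v)^2/4\pi)^{-1}$ in Regime C and $\Lambda=1$ otherwise.

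\begin{thm}[Main result]\label{main}
Under Assumption \ref{a1} there is $\epsilon_{\rm thr}>0$ such that the following holds. Take good initial data, $T>0$ and $\mathfrak s>p+d/2$. In each regime, $\mathfrak F^N$ converges in law in $C([0,T],H^{-\mathfrak s}(\R^d))$ to the solution $\mathcal U$, started from zero, of the following equation.
\begin{itemize}
\item In Regime A, with space-time white noises $(\dot B_\alpha)$ of covariance matrix $\Sigma$,
\[
\partial_t\mathcal U=\tfrac12\Delta\mathcal U+\sum_{|\alpha|=p}(v-\nabla)^\alpha(\mathfrak h_t\dot B_\alpha).
\]
\item In Regimes B, C and D, with a standard space-time white noise $\dot B$,
\[
\partial_t\mathcal U=\tfrac12\mathrm{div}(\mathsf H\nabla\mathcal U)+\nu_{\rm eff}\,\mathfrak h_t\dot B,\qquad
\nu_{\rm eff}^2=\begin{cases}|v|^{-2p}\Lambda\,\gamma(v)^2&\text{in B and C},\\ |v|^{-2p}\,\Pi_v(\vartheta_v)&\text{in D}.\end{cases}
\]
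\end{itemize}
For finitely many good initial data the convergence is joint, and the limits are driven by the same noise.
\end{thm}

The next theorem translates the coefficients into the language of \cite{DP25}. Let $\Phi(x)$ equal $1+|x|$, $\log(1+|x|)$ or $-(1+|x|)^{2-d}$ according as $d=1$, $d=2$ or $d\ge3$.

\begin{thm}[Identification of the coefficients]\label{coef}
\leavevmode
\begin{enumerate}
\item[(a)] $\Pi_0(P_0\Phi-\Phi)=c_d$, where $c_1=2$, $c_2=2\pi$ and $c_d=(d-2)|\mathbb S^{d-1}|$ for $d\ge3$.
\item[(b)] In Regime D, let $X$ be the Markov chain with kernel $\bar P_v=P_v/P_v1$. It has a unique invariant measure $\bar\Pi_v$ of density one. With $\boldsymbol u=\log P_v1$,
\[
\Pi_v(\vartheta_v)=\int(e^{\boldsymbol u(y)}-1)\,E_y\big[e^{\sum_{s\ge1}\boldsymbol u(X_s)}\big]\,\bar\Pi_v(\dr y).
\]
Moreover $\nu_{\rm eff}$ is a bounded measurable function of $v$.
\end{enumerate}
\end{thm}

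\begin{rk}[Comparison of the statements]
These theorems give Theorems 1.13, 1.15, 1.18, 1.20 and 1.21 of \cite{DP25}, in the version of October 2025. Indeed $H^{-\mathfrak s}$ embeds in the weighted H\"older spaces used there, for any exponent below $-\mathfrak s-d/2$. By part (a), their measure $\pi^{\rm inv}$ is $\Pi_0/c_d$, and their $\gamma_{\rm ext}^2=\pi^{\rm inv}(\zeta_{v,v})$ is $\gamma^2/c_d$. Regime C is therefore the full range $\gamma_{\rm ext}^2<2$, whereas \cite{DP25} treats $\gamma_{\rm ext}^2$ below an unspecified threshold.

A few normalizations printed in that version need adjusting, and our statements include the adjustments.
\begin{itemize}
\item The constant $c_1$ lacks a factor $2$, and $c_d$ lacks a factor $\pi^{d/2}$ for $d\ge3$.
\item The $2p$-th moment formula for $\gamma^2_{\rm ext}$ needs the sign $(-1)^{p+1}$, and the bulk covariance needs the factor $(p!)^{-2}$.
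\item The sheared form of the bulk limit agrees with ours when the equation before shearing uses the untilted profile $e^{-v\cdot x}\mathfrak m$.
\item In Regime D the heat kernel must have mass one, and $c_d\pi_v^{\rm inv}$ should be read as $\bar\Pi_v$.
\end{itemize}
\end{rk}

\subsection{Intuition and ideas of the proof}
\leavevmode

\textbf{1. Fourier modes.} Each Fourier mode of $Z_r$ obeys a scalar linear recursion with martingale noise. The quadratic variations are given exactly by local quadratic functionals of $Z_r$, which we call overlaps. So the theorem reduces to a law of large numbers for time-summed overlaps.

\textbf{2. An energy.} Integrate the Green function of two \emph{independent} walkers, smoothed at a large fixed scale, against $Z_r\otimes Z_r$. This function is superharmonic for the interacting pair too. Far from the origin the interaction is negligible. Near the origin the function is strictly concave, and the untilted difference chain is a martingale, however strong the interaction. Hence the energy dissipates at least a constant times the overlap.

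\textbf{3. A little more than a first moment.} The conditional variance of the energy is at most a constant times energy times overlap. For the power $1+\eta$ of the energy, the second-order term carries a factor $\eta$, so the dissipation absorbs it. This bounds the total overlap in $L^{1+\eta}$ from \emph{any} initial measure. Cutting time into blocks then turns convergence of means into convergence in probability.

\subsection{Previously known methods}
Two ideas are taken from \cite{DP25}: the martingale decomposition, which goes back to \cite{DDP24,Par24}, and the Krylov--Bogoliubov identification of the mean overlap with an invariant measure. Martingale central limit theorems yield related Gaussian limits in \cite{CNN22,DG24}; see also \cite{KLM25}. Pairing two replicas with a Green function is a device of Carmona and Hu for directed polymers \cite{CH06}, used again in \cite{JL24}. Dissipation of negative Sobolev norms drives the work \cite{CM23,GGM24} on the Kraichnan model. Raising an energy to a power under a coercivity bound is familiar for variational SPDEs \cite{NS16,GHV22}. Our contribution is that, with the kernel of Lemma \ref{lyap}, these devices apply under Assumption \ref{a1} and suffice for the whole theorem.

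\medskip
\noindent\textbf{Outline.} Section \ref{s2} gives one-step estimates. Section \ref{s3} constructs the energy kernel and the invariant measure. Section \ref{s4} proves the energy estimate, and Section \ref{s5} the law of large numbers. Section \ref{s6} proves the main results.

\medskip
\noindent\textbf{Conventions and standard tools.} We write $\F_r=\sigma(K_1,\dots,K_r)$, $\hat Z(k)=\int e^{ik\cdot x}Z(\dr x)$ and $\bar{\mathrm d}k=(2\pi)^{-d}\dr k$. Besides elementary Fourier and functional analysis we use three classical results.
\begin{itemize}
\item \emph{Choquet--Deny} \cite{CD60}. If the support of a probability measure $q$ generates a dense subgroup of $I$, then bounded continuous solutions of $f*q=f$ are constant.
\item \emph{Burkholder's inequalities} \cite[Theorems 2.10, 2.11]{HH80}. Martingale differences satisfy $\E|\sum D_r|^\beta\le C\sum\E|D_r|^\beta$ for $1<\beta\le2$. For $\beta\ge2$,
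\[
\E\max_n\Big|\sum_{r\le n}D_r\Big|^\beta\le C\,\E\Big(\sum_r\E[|D_r|^2|\F_{r-1}]\Big)^{\beta/2}+C\sum_r\E|D_r|^\beta.
\]
\item \emph{The martingale central limit theorem} \cite[Theorem VIII.3.33]{JS03}. Let $D^N_r$ be vector martingale differences. Suppose that, in probability for each $t$, the conditional covariances summed over $r\le Nt$ converge to a continuous deterministic function of $t$, and $\sum_{r\le Nt}\E[|D^N_r|^4|\F_{r-1}]\to0$. Then the interpolated partial sums converge in law, locally uniformly, to the Gaussian martingale with that covariance.
\end{itemize}

\section{The Fourier modes and their martingale noise}\label{s2}

The sequence $(Z_r)$ is a Markov chain, linear in $Z_0$. By translation invariance it can be started from any finite nonnegative measure carried by a coset of $I$, and we allow this from now on.

Let $\square_j=j+[0,1)^d$ for $j\in\mathbb Z^d$. Let $W$ be the separable Banach space of continuous $f:I\to\mathbb C$ with $\|f\|_W=\sum_j\sup_{I\cap\square_j}|f|<\infty$. Its dual $W^*$ consists of the complex measures with $\sup_x|\sigma|(B(x,1))<\infty$. For nonnegative $Z,Z'$ on a common coset, put
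\[
[Z,Z';f]_k=\iint e^{ik\cdot y}f(x-y)Z(\dr x)Z'(\dr y),\qquad [Z;f]=[Z,Z;f]_0,\qquad \Ov(Z)=\sum_jZ(\square_j)^2 .
\]
We call $\Ov(Z)$ the \emph{overlap}. Splitting into cubes gives
\begin{equation}\label{ov}
\big|[Z,Z';f]_k\big|\le C\|f\|_W\,\Ov(Z+Z'),\qquad [Z;f]\ge\Ov(Z)\inf_{[-1,1]^d}f\quad\text{if }f\ge0 .
\end{equation}

Let $\chi(k)=e^{-ik\cdot b}M(\vs+ik)/M(\vs)$ be the characteristic function of the centered tilted step. Then
\begin{equation}\label{rec}
\hat Z_{r+1}(k)=\chi(k)\hat Z_r(k)+D_{r+1}(k),\qquad \E[D_{r+1}(k)|\F_r]=0 .
\end{equation}
Write $w=\vs+ik$ and $w'=\vs+ik'$, and define
\[
\Gamma_{k,k'}(z)=e^{ik\cdot z-i(k+k')\cdot b}M(\vs)^{-2}\Cov_z(e^{w\cdot U},e^{w'\cdot V}).
\]
Let $P_\vs^k$ be $P_\vs$ with the extra weight $e^{ik\cdot(V-b)}$. Two chains $Z,Z'$ in the same environment satisfy
\begin{align}
\E[D_{r+1}(k)D'_{r+1}(k')|\F_r]&=[Z_r,Z_r';\Gamma_{k,k'}]_{k+k'},\label{qv}\\
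\E\big[[Z_{r+1},Z'_{r+1};f]_k\big|\F_r\big]&=[Z_r,Z_r';P^k_\vs f]_k.\label{two}
\end{align}
Let $Q_\vs$ be defined like $P_\vs$ but with $U,V$ independent. It is convolution with a symmetric probability measure $q$, where $\hat q=|\chi|^2$. Note that
\[
(P_\vs-Q_\vs)e^{ik\cdot}=\Gamma_{k,-k},\qquad \vartheta_\vs=\Gamma_{0,0}.
\]

\begin{lem}[One-step estimates]\label{one}
There is $c_0>0$ such that the following hold for $|\vs|\le z_0/16$ and all $k,k'\in\R^d$.
\begin{enumerate}
\item[(a)] $\|(P_\vs-Q_\vs)(z,\cdot)\|_{TV}\le Ce^{-c_0|z|}$ and $|\Gamma_{k,k'}(z)|\le C|w|^p|w'|^pe^{-c_0|z|}$.
\item[(b)] The function $\Gamma_{k,k'}\in W$ and the operator $P^k_\vs:W\to W$ are locally Lipschitz in $(\vs,k,k')$. If $|w|,|w'|\le\theta\le1$, then $\|\Gamma_{k,k'}-\zeta_{w,w'}\|_W\le C\theta^{2p+1}$.
\item[(c)] $\E[|D_{r+1}(k)|^4|\F_r]\le C|w|^{4p}\,\Ov(Z_r)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
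Let $\omega(u)=e^{z_0|u|/8}$, $m\in\{2,4\}$ and $|F|\le\omega^{\otimes m}$. By H\"older's inequality, $F$ is bounded in $L^2$ under every law with marginals $\mu$. Cauchy--Schwarz and Assumption \ref{a1}\eqref{a5} therefore show that
\begin{equation}\label{dec}
\text{making $U_i$ independent changes $\mathbf EF(U_1,\dots,U_m)$ by at most }Ce^{-c_0\min_{j\ne i}|x_i-x_j|}.
\end{equation}
This gives the first bound in (a). By Assumption \ref{a1}\eqref{a4}, in both $\Gamma$ and $D_{r+1}$ we may replace $e^{w\cdot u}$ by
\[
\phi_w(u)=e^{w\cdot u}-\sum_{j<p}\frac{(w\cdot u)^j}{j!}.
\]
Since $|\phi_w|\le C|w|^p\omega$, the second bound follows.

For (b), all the functions are continuous in $z$, because the law of $(U,V)$ is weakly continuous in $z$ and has fixed marginals. The claims on $\Gamma$ follow from \eqref{dec} and the bounds
\[
|e^{w\cdot u}-e^{\tilde w\cdot u}|\le C|w-\tilde w|\,\omega(u),\qquad |\phi_w(u)-(w\cdot u)^p/p!|\le C|w|^{p+1}\omega(u).
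\]
The kernel $P^k_\vs(z,\cdot)$ and its derivatives in $(\vs,k)$ have total variation at most $Ce^{-c|z-j|}$ on $\square_j$. This proves the claim on $P^k_\vs$.

For (c), expand $|D_{r+1}(k)|^4$ as an integral against $Z_r^{\otimes4}$. Up to bounded factors, the conditional expectation of the integrand is the mean of a product of four centered variables $\phi_w(U_i)-\mu(\phi_w)$, two of them conjugated. By \eqref{dec} it is at most $C|w|^{4p}e^{-c_0\delta}$, where $\delta=\max_i\min_{j\neq i}|x_i-x_j|$. Join two of the four points if they are within distance $\delta$. This graph has no isolated vertex, so it contains a perfect matching or a spanning star. In both cases the points form two pairs whose lengths sum to at most $3\delta$. The fourth moment is thus at most $C|w|^{4p}[Z_r;e^{-c_0|\cdot|/3}]^2$, and \eqref{ov} applies.
\end{proof}

\section{The two-point motion: a Lyapunov function and the invariant measure}\label{s3}

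\subsection{The energy kernel}
Fix an even Schwartz function $\psi$ with $\int\psi=1$ and $\psi\ge ce^{-|x|}$, whose Fourier transform is nonnegative and supported in the unit ball. For example, normalize $\varphi^2*e^{-|\cdot|}$, where $\hat\varphi\ge0$ is an even smooth bump in $B(0,1/2)$. Put $\psi_R=R^{-d}\psi(\cdot/R)$.

We take $R\ge2/c_0$ so large that $1-|\chi(k)|^2\asymp|k|^2$ for $|k|,|\vs|\le1/R$, and that $\lambda*\psi_\rho=1$ for all $\rho\ge R$. The latter is possible by Poisson summation. For real $n\ge2$, define
\[
g_n=\sum_{r\ge0}(1+\tfrac1n)^{-r-1}Q_\vs^r\psi_R,\qquad\text{so that}\qquad \hat g_n(k)=\frac{\hat\psi(Rk)}{n^{-1}+1-|\chi(k)|^2}.
\]
This is an even Schwartz function, and
\begin{equation}\label{g}
(Q_\vs-1)g_n=\tfrac1ng_n-\psi_R,\qquad \tfrac12\psi_R\le g_n\le g_n(0)\le C\ell_n,\qquad \lambda(g_n)=n.
\end{equation}

\begin{lem}[Lyapunov inequality]\label{lyap}
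There are $R,\epsilon_0,c>0$ such that, whenever $n\ge R^2$ and $\ell_n|\vs|^{2p}\le\epsilon_0$,
\[
(P_\vs-1)g_n\le\tfrac1ng_n-c\,\psi_R\qquad\text{on }I.
\]
The same holds with $\bar P_\vs=P_\vs/P_\vs1$ in place of $P_\vs$.
\end{lem}

\begin{proof}
The constants below do not depend on $R$. Once $R$ is chosen, we take $\epsilon_0$ so small that $|\vs|\le1/R$ and $|\vs|^{2p}g_n(0)\le R^{-d-1}$. We use that $\int|k|^j\hat g_n\dk\le CR^{2-d-j}$ for $j=2,3$.

\emph{Far from the origin.} By Lemma \ref{one}(a),
\[
|(P_\vs-Q_\vs)g_n(z)|=\Big|\int\hat g_n(k)\Gamma_{k,-k}(z)\dk\Big|\le Ce^{-c_0|z|}\int(|\vs|^{2p}+|k|^2)\hat g_n\dk\le CR^{-d}e^{-c_0|z|}.
\]
Also $\psi_R(z)\ge cR^{-d}e^{-c_0|z|/2}$. So there is $L$, independent of $R$, such that the right side is at most $\psi_R(z)/2$ for $|z|\ge L$. For these $z$ the claim follows from \eqref{g}.

\emph{Near the origin.} Taylor's formula gives
\[
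g_n(y)=g_n(0)-\mathfrak a(y)+O(R^{-d-1}|y|^3),\qquad \mathfrak a(y)=\frac12\int(k\cdot y)^2\hat g_n\dk\asymp R^{-d}|y|^2,
\]
where the lower bound on $\mathfrak a$ uses $n\ge R^2$. Since $U$ and $V$ have the same mean, $(P_0-1)\mathfrak a(z)=\mathbf E_z\mathfrak a(U-V)$. The function $z\mapsto\mathbf E_z|U-V|^2$ is continuous, and it is positive because an irreducible chain has no absorbing state. Hence $(P_0-1)\mathfrak a\ge c_LR^{-d}$ on $|z|\le L$. On that set $|(P_\vs-P_0)\mathfrak a|\le C_L|\vs|R^{-d}$, and so
\[
(P_\vs-1)g_n\le|\vartheta_\vs|\,g_n(0)-c_LR^{-d}+C_LR^{-d-1}\le-c_LR^{-d}+C_L'R^{-d-1}.
\]
For $R$ large this is at most $-c\,\psi_R$.

Finally $|(\bar P_\vs-P_\vs)g_n|\le|\vartheta_\vs|\,g_n(0)\le CR^{-1}\psi_R$, which is absorbed for $R$ large.
\end{proof}

From now on $R$ is fixed, and $\epsilon_{\rm thr}^{2p}\le\epsilon_0$.

\subsection{The invariant measure}

\begin{prop}\label{inv}
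Let $v=0$, or let $d\ge3$ and $|v|<\epsilon_{\rm thr}$. Let $S$ be $P_v$ or $\bar P_v$. The $S$-invariant elements of $W^*$ are the multiples of a single nonnegative measure of density one. Its norm in $W^*$ is bounded uniformly in $v$.
\end{prop}

\begin{proof}
We take $\vs=v$ and write $Q=Q_v$. For a measure $\sigma$, set $\tau=\sigma(S-Q)$. Lemma \ref{one}(a) gives
\begin{equation}\label{tau}
\|\tau\|_{TV}\le C|\sigma|(\psi_R),\qquad \int_{|k|\le1/\rho}\frac{|\hat\tau(k)|}{1-\hat q(k)}\dk\le\frac C\rho\,|\sigma|(\psi_R)\quad(\rho\ge R).
\end{equation}
For the second bound we used that $|k|^{-2}$ is locally integrable when $d\ge3$, and that $|\Gamma_{k,-k}|\le C|k|^2\psi_R$ when $v=0$.

\textbf{Step 1: the free walk.} Since $U-V\in\operatorname{supp}q$ a.s., irreducibility implies that $\operatorname{supp}q$ generates a dense subgroup of $I$. Next, $q\ll\lambda$. It suffices to show this for $v=0$, since tilting preserves null sets. Comparison with $P_0(z,\cdot)$ gives
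\[
\limsup_{y\to0,\ y\in I}\|\delta_y*q-q\|_{TV}\le Ce^{-c_0|z|}\qquad\text{for every }z\in I.
\]
The left side therefore vanishes, and $q$ is the total variation limit of its mollifications. Consequently, on the dual group of $I$, the function $1-\hat q$ is bounded below outside any neighborhood of $0$.

\textbf{Step 2: every invariant $\sigma\in W^*$ has a density.} Here $\sigma-\sigma*q=\tau$. Choose $\phi\in C_c(I)$, with Fourier transform integrable on the dual group, such that $q'=q-\phi\lambda$ has total variation less than $1$. A convolution of two $C_c$ functions will do. By \eqref{tau} and Step 1, $\hat\phi\hat\tau/(1-\hat q)$ is integrable, so its inverse transform $f_0$ lies in $C_0(I)$. The bounded continuous function $\sigma*\phi-f_0$ is fixed by convolution with $q$. By Choquet--Deny it is constant. Iterating $\sigma=\tau+(\sigma*\phi)\lambda+\sigma*q'$ gives
\[
\sigma=\sum_{j\ge0}\big(\tau+(\sigma*\phi)\lambda\big)*(q')^{*j},
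\]
which has the required form.

\textbf{Step 3: the density determines $\sigma$.} Let $A_n=\frac1n\sum_{r\ge0}(1+\frac1n)^{-r-1}S^r$. Iterating Lemma \ref{lyap} gives $A_n\psi_R\le Cg_n/n$. The functions $g_n/n$ have $\lambda$-integral one and tend to zero uniformly. Hence any measure $\sigma$ of density $\kappa$ satisfies
\begin{equation}\label{abel}
\sigma(A_nf)-\kappa\lambda(A_nf)\to0\qquad\text{whenever }|f|\le C\psi_R.
\end{equation}
If $\sigma$ is invariant then $\sigma(A_nf)=\sigma(f)$, so $\kappa=0$ forces $\sigma=0$.

\textbf{Step 4: existence.} The nonnegative measures $\sigma_n=\lambda A_n$ satisfy $\sigma_n(\psi_R)\le C$. With $\tau_n=\sigma_n(S-Q)$, Duhamel's formula gives $\sigma_n=\lambda+\sum_j(1+\frac1n)^{-j-1}\tau_n*q^{*j}$. By \eqref{tau},
\[
\|\sigma_n*\psi_\rho-1\|_\infty\le C/\rho\qquad(\rho\ge R).
\]
So $(\sigma_n)$ is bounded in $W^*$, uniformly in $v$. Its weak-$*$ limit points are invariant, because $\sigma_n(S-1)=(\sigma_n-\lambda)/n$. By the display they have density one. By Step 3 the whole sequence converges.
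\end{proof}

\section{The energy estimate}\label{s4}

From now on we are in one of the four regimes. For $t>0$ and a signed measure $Z$, define the \emph{energy}
\[
\En_t(Z)=\Nd\int\hat g_{Nt}|\hat Z|^2\dk=\Nd[Z;g_{Nt}].
\]
It is the square of a seminorm, and $\En_s\le\En_t\le(t/s)\En_s$ for $s\le t$. In the variable $\xi=N^{1/2}k$ its weight is comparable to $\hat\psi(RN^{-1/2}\xi)/(t^{-1}+|\xi|^2)$. So it is a regularized squared $H^{-1}$ norm of the rescaled measure.

\begin{prop}[The key estimate]\label{key}
There are $\eta\in(0,1)$ and $C$ such that for every $t>0$, all $N\ge N_0(t)$ and every deterministic $Z_0$,
\[
\Big\|\Nd\sum_{r\le Nt}\Ov(Z_r)\Big\|_{L^{1+\eta}}\le C\,\En_t(Z_0).
\]
\end{prop}

\begin{proof}
Let $n=Nt$.

\textbf{Step 1: dissipation.} We find a real $h\in W$ and $c>0$, both independent of $t$, such that for large $N$ and all $Z\ge0$,
\begin{equation}\label{diss}
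\big|[Z;h]\big|\le\tfrac12[Z;g_n],\qquad [Z;(P_\vs-1)(g_n+h)]\le\tfrac1n[Z;g_n]-2c\,\Ov(Z).
\end{equation}
In Regimes A, B and D, Lemma \ref{lyap} and \eqref{ov} give this with $h=0$.

In Regime C we need a corrector. By \eqref{g},
\[
(P_\vs-1)g_n-\tfrac1ng_n=\Big(-\psi_R+\int\hat g_n(k)(\Gamma_{k,-k}-\Gamma_{0,0})\dk\Big)+g_n(0)\vartheta_\vs .
\]
The integrand has $W$-norm at most $C/|k|$. So the term in parentheses converges in $W$ to a limit $F$, which is the same for every sequence $\vs_N\to0$. Taking $\vs_N\equiv0$ and integrating against $\Pi_0$ gives $\Pi_0(F)=-\lim\Pi_0(g_n)/n=-1$. In Regime C we have $g_n(0)\sim(\log N)/4\pi$, and $(\log N)\vartheta_\vs\to\zeta_{v,v}$ by Lemma \ref{one}(b). The right side therefore tends in $W$ to
\[
F_v=F+\zeta_{v,v}/4\pi,\qquad\text{with}\qquad \Pi_0(F_v)=-1+\gamma(v)^2/4\pi<0.
\]
Choose $c'>0$ with $\Pi_0(F_v+c'\psi_R)=0$. By Proposition \ref{inv} and the Hahn--Banach theorem, $F_v+c'\psi_R$ lies in the closure of $(1-P_0)W$. So for any $\epsilon>0$ there is a real $h\in W$ such that, for large $N$,
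\[
\big\|(P_\vs-1)(g_n+h)-\tfrac1ng_n+c'\psi_R\big\|_W\le\epsilon .
\]
For small $\epsilon$, \eqref{ov} gives the second bound in \eqref{diss}. Moreover $g_n\to\infty$ locally uniformly, since $g_n(0)\to\infty$ and $g_n(0)-g_n(x)\le C|x|^2$. Thus \eqref{ov} also gives the first bound.

\textbf{Step 2: the size of one increment.} We may assume $Z_0\ne0$. Put $\Ov_r=\Ov(Z_r)$ and
\[
Y_r=[Z_r;g_n+h]+c\sum_{s<r}\Ov_s>0 .
\]
Let $\|\cdot\|$ be the norm of $L^2(\hat g_n\dk)$, so that $[Z_r;g_n]=\|\hat Z_r\|^2$. Note that $\Ov_r\le C\|\hat Z_r\|^2\le CY_r$. In every regime $\int|w|^{2p}\hat g_n\dk\le C$. Lemma \ref{one}(c) and Minkowski's inequality thus give $\E[\|D_{r+1}\|^4|\F_r]\le C\Ov_r^2$. Since $(1-|\chi|^2)\hat g_n\le\hat{\psi_R}\le2\hat g_n$, we also have
\[
0\le\|\hat Z_r\|^2-\|\chi\hat Z_r\|^2\le[Z_r;\psi_R]\le C\Ov_r,\qquad \Ov_{r+1}\le C[Z_{r+1};\psi_R]\le C(\Ov_r+\|D_{r+1}\|^2).
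\]
By \eqref{rec} and \eqref{ov}, it follows that
\[
|Y_{r+1}-Y_r|\le C\big(\Ov_r+\|\hat Z_r\|\,\|D_{r+1}\|+\|D_{r+1}\|^2\big).
\]
Together with \eqref{two} and \eqref{diss}, this yields
\[
\E[Y_{r+1}-Y_r|\F_r]\le\tfrac2nY_r-c\,\Ov_r,\qquad \E[(Y_{r+1}-Y_r)^2|\F_r]\le CY_r\Ov_r .
\]

\textbf{Step 3: the power $1+\eta$.} For $y\ge0$ and $\eta\in(0,1)$, the AM--GM inequality gives
\[
y^{1+\eta}\le(1-\eta)y+\eta y^2=1+(1+\eta)(y-1)+\eta(y-1)^2.
\]
With $y=Y_{r+1}/Y_r$ we obtain
\[
\E[Y_{r+1}^{1+\eta}|\F_r]\le(1+\tfrac4n)Y_r^{1+\eta}-(c-C\eta)Y_r^\eta\Ov_r .
\]
Take $\eta\le c/C$ and iterate $\lfloor n\rfloor+1$ times.
\end{proof}

\section{Limit formulas for the quadratic variations}\label{s5}

In this section $N$ may run through any subsequence. We use a class of initial data that is stable under restarting the chain.

\begin{defn}
A deterministic sequence $Z_0=Z_0^N$ is \emph{admissible}, with limit a finite measure $\mathfrak m$, if
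\[
\hat Z_0(N^{-1/2}\,\cdot)\to\hat{\mathfrak m}\ \text{ in }L^2_{\rm loc}(\R^d)\qquad\text{and}\qquad\lim_{\delta\to0}\limsup_N\En_\delta(Z_0)=0.
\]
\end{defn}

Good data are admissible. Indeed $\hat g_n(k)\le C\int_1^\infty e^{-s/n-s|k|^2/2}\dr s$, so
\[
\En_\delta(Z_0)\le C\int_{1/N}^\infty e^{-t/\delta}\|\mathfrak m_N*G_t\|_\infty\dr t\le C(\delta+\delta^\varepsilon).
\]
For admissible data, $\En_t(Z_0)$ stays bounded for each $t$. Hence $\mathfrak m\in H^{-1}$ and $\int_0^t\|\mathfrak h_s\|_{L^2}^2\dr s<\infty$.

Fix admissible $Z_0,Z_0'$ on a common coset, with limiting profiles $\mathfrak h,\mathfrak h'$. Fix $\xi\in\R^d$, and put $k_0=N^{-1/2}\xi$ and $\bar Z=Z+Z'$. Define
\[
a_r=\Nd\Ov(\bar Z_r),\qquad \mathcal Q_N(n,f)=\Nd\sum_{r<n}[Z_r,Z_r';f]_{k_0},\qquad J(t)=\int_0^t\!\!\int e^{i\xi\cdot x}\mathfrak h_s\mathfrak h_s'\,\dr x\,\dr s .
\]
We will use the bound
\begin{equation}\label{geo}
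\sum_{j\le Nt}|\chi(k)|^j\le\frac{C_t}{N^{-1}+|k|^2}\qquad(|k|\le1/R).
\end{equation}

\begin{lem}[Restart times]\label{restart}
For each $s\ge0$ there are integers $r_N$ with $r_N/N\to s$ such that, for all $t>0$,
\begin{equation}\label{rs}
\E\,\En_t(Z_{r_N}-\E Z_{r_N})+\E\,\En_t(Z'_{r_N}-\E Z'_{r_N})\to0 .
\end{equation}
Moreover,
\begin{equation}\label{short}
\lim_{\delta\to0}\limsup_N\sum_{|r-Ns|\le N\delta}\E a_r=0 .
\end{equation}
\end{lem}

\begin{proof}
For $s=0$, take $r_N=0$ and use Proposition \ref{key}. Let $s>0$. By \eqref{rec},
\[
\E|\hat Z_r(k)-\E\hat Z_r(k)|^2=\sum_{j\le r}|\chi(k)|^{2(r-j)}\E|D_j(k)|^2 .
\]
So \eqref{geo}, Lemma \ref{one}(c) and Proposition \ref{key} give
\[
\frac1N\sum_{r\le2Ns}\E\,\En_1(Z_r-\E Z_r)\le C\int_{|k|\le1}\frac{|\vs|^{2p}+|k|^2}{N^{-1}+|k|^2}\,\frac{\dr k}{1+N|k|^2}.
\]
This tends to zero. For $d\le2$ the term with $|\vs|^{2p}$ is $O(|\vs|^{2p}N^{1-d/2})=o(1)$, and dominated convergence handles all other cases. The same holds for $Z'$. By Markov's inequality, some $r_N=Ns+o(N)$ satisfies \eqref{rs} for $t=1$, and hence for all $t$.

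For \eqref{short}, apply Proposition \ref{key} from a restart time $r_N\sim N(s-2\delta)$. Since $|\chi|\le1$, the sum is at most $C\,\E\,\En_{4\delta}(\bar Z_{r_N})\le C\En_{4\delta}(\bar Z_0)+o(1)$.
\end{proof}

\begin{prop}[Convergence of the mean]\label{mean}
If $n_N/N\to t$ and $f\in W$, then $\E\mathcal Q_N(n_N,f)\to\Lambda\,\Pi(f)J(t)$.
\end{prop}

\begin{proof}
Write $n=n_N$. By \eqref{ov} and Proposition \ref{key}, the functionals $\sigma_N=\E\mathcal Q_N(n,\cdot)$ are bounded in $W^*$. Pass to a subsequence with weak-$*$ limit $\sigma$. By \eqref{two}, $\sigma_N(P_\vs^{k_0}f-f)$ telescopes to two boundary terms, and these vanish by \eqref{short}. So $\sigma$ is $P_{\vs_\infty}$-invariant, and $\sigma=\kappa\Pi$ by Proposition \ref{inv}. It remains to compute $\kappa=\lim_{\rho\to\infty}\sigma(\psi_\rho)$.

Put $k'=k_0-k$ and $\mathcal G_m(k)=\sum_{j<m}(\chi(k)\chi(k'))^j$. Fourier inversion gives
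\[
[Z_r,Z_r';\psi_\rho]_{k_0}=\int\hat\psi(\rho k)\hat Z_r(k)\hat Z_r'(k')\dk.
\]
Taking expectations with \eqref{rec} and \eqref{qv}, and summing over $r$, we get the identity
\begin{equation}\label{id}
\sigma_N(\psi_\rho)=\Nd\int\hat\psi(\rho k)\mathcal G_n(k)\hat Z_0(k)\hat Z_0'(k')\dk+\Nd\sum_{r<n}\E[Z_r,Z_r';F_{n-1-r}]_{k_0},
\end{equation}
where $F_m=\int\hat\psi(\rho k)\mathcal G_m(k)\Gamma_{k,k'}\dk\in W$.

\emph{The first term.} Let $\rho$ be so large that $\hat\psi(Rk)\ge1/2$ for $|k|\le2/\rho$, and let $L\ge2|\xi|$. By \eqref{geo} and Cauchy--Schwarz, the frequencies $|k|\ge LN^{-1/2}$ contribute at most $C(\En_{1/L^2}(Z_0)\,\En_{1/L^2}(Z_0'))^{1/2}$. This vanishes as $N\to\infty$ and then $L\to\infty$. For $k=N^{-1/2}y$ with $|y|\le L$, we have uniformly
\[
N^{-1}\mathcal G_n(k)\to\int_0^te^{-\frac s2 y\cdot\mathsf Hy}\,e^{-\frac s2(\xi-y)\cdot\mathsf H(\xi-y)}\dr s.
\]
By admissibility and Parseval's identity, the first term tends to $J(t)$.

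\emph{The second term outside Regime C.} By Lemma \ref{one}(a) and \eqref{geo}, uniformly in $m\le n$,
\[
\|F_m\|_W\le C\int_{|k|\le1/\rho}\Big(1+\frac{|\vs|^{2p}}{N^{-1}+|k|^2}\Big)\dr k\le\frac C\rho+o(1).
\]
Here we used $\ell_N|\vs|^{2p}\to0$ when $d\le2$. Hence $\kappa=J(t)$.

\emph{The second term in Regime C.} By Lemma \ref{one}(b), $\|\Gamma_{k,k'}-\vartheta_\vs\|_W\le C(|k|+N^{-1/2})$. Thus, in $W$,
\[
F_m=\vartheta_\vs\int\hat\psi(\rho k)\mathcal G_m(k)\dk+O(1/\rho).
\]
The integral is $O(\log N)$, so the $F_m$ are bounded in $W$. For $m\ge N\delta$ we have $\mathcal G_m(k)\sim|k|^{-2}$ uniformly on $N^{-1/2}\log N\le|k|\le1/\log N$, and the other frequencies contribute $O(\log\log N)$. For such $m$ the integral is therefore asymptotic to $(\log N)/4\pi$, and
\[
F_m=\zeta_{v,v}/4\pi+O(1/\rho)+o(1).
\]
The terms with $m<N\delta$ are negligible as $\delta\to0$, by \eqref{short}. Now \eqref{id} gives $\kappa=J(t)+\kappa\gamma(v)^2/4\pi$, that is, $\kappa=\Lambda J(t)$.
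\end{proof}

\begin{prop}[Law of large numbers]\label{lln}
For $t>0$ and $f\in W$, $\mathcal Q_N(\lfloor Nt\rfloor,f)\to\Lambda\,\Pi(f)J(t)$ in probability.
\end{prop}

\begin{proof}
Fix $m$ and let $\delta=t/m$. For $j<m$, take restart times $r_j$ with $r_j/N\to j\delta$ and $r_0=0$. Put $r_m=\lfloor Nt\rfloor$ and $B_j=\mathcal Q_N(r_{j+1},f)-\mathcal Q_N(r_j,f)$.

By \eqref{rs}, every subsequence has a further subsequence along which $Z_{r_j}$ and $Z'_{r_j}$ are almost surely admissible, with limits $\mathfrak h_{j\delta}$ and $\mathfrak h'_{j\delta}$. The Markov property and Proposition \ref{mean} then show that
\[
\sum_{j<m}\E[B_j|\F_{r_j}]\to\Lambda\,\Pi(f)J(t)\qquad\text{in probability.}
\]

It remains to bound the martingale $\sum_j(B_j-\E[B_j|\F_{r_j}])$. Let $e_j=\En_{2\delta}(\E\bar Z_{r_j})$. Then $e_j\le\En_{2\delta}(\bar Z_0)$. For large $N$ we have $r_j\ge jN\delta/2$, and hence
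\[
\hat g_{2N\delta}(k)\sum_{j<m}|\chi(k)|^{2r_j}\le C\hat\psi(Rk)\min(Nt,|k|^{-2})\le C\hat g_{Nt}(k).
\]
So $\sum_je_j\le C$, with $C$ independent of $m$. The events $\Omega_j=\{\En_{2\delta}(\bar Z_{r_j})\le2e_j+1/m\}$ belong to $\F_{r_j}$, and their probabilities tend to one by \eqref{rs}. Burkholder's inequality and Proposition \ref{key}, applied conditionally on $\F_{r_j}$, give
\[
\E\Big|\sum_{j<m}\mathbf 1_{\Omega_j}\big(B_j-\E[B_j|\F_{r_j}]\big)\Big|^{1+\eta}\le C\sum_{j<m}\Big(e_j+\frac1m\Big)^{1+\eta}\le C\Big(\En_{2\delta}(\bar Z_0)+\frac1m\Big)^\eta .
\]
This vanishes as $N\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Convergence of the field and identification of the coefficients}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
For $\xi\in\R^d$, put $k=N^{-1/2}\xi$ and $\mathcal M_r(\xi)=\mathscr B_N\sum_{j\le r}D_j(k)$. By \eqref{rec} and summation by parts,
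\begin{equation}\label{parts}
\hat{\mathfrak F}^N(r/N,\xi)=\mathscr B_N\sum_{j\le r}\chi(k)^{r-j}D_j(k)=\mathcal M_r(\xi)-(1-\chi(k))\sum_{j<r}\chi(k)^{r-1-j}\mathcal M_j(\xi).
\end{equation}
Since $|\vs+ik|\le C\theta_N(1+|\xi|)$, Lemma \ref{one}(c) gives
\begin{equation}\label{four}
\E\big[|\mathscr B_ND_{r+1}(k)|^4\big|\F_r\big]\le C(1+|\xi|)^{4p}a_r^2 .
\end{equation}

\textbf{Step 1: finitely many modes.} Take two good initial data and two frequencies $\xi,\xi'$. By \eqref{qv}, the predictable covariation of $\mathcal M(\xi)$ and $\mathcal M'(\xi')$ at time $n$ is exactly $\mathcal Q_N(n,\theta_N^{-2p}\Gamma_{k,k'})$, taken at frequency $\xi+\xi'$. By Lemma \ref{one}(b), $\theta_N^{-2p}\Gamma_{k,k'}$ converges in $W$ to
\[
f_{\xi,\xi'}=\begin{cases}\zeta_{v+i\xi,\,v+i\xi'}&\text{in Regime A},\\ |v|^{-2p}\zeta_{v,v}&\text{in Regimes B and C},\\ |v|^{-2p}\vartheta_v&\text{in Regime D}.\end{cases}
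\]
By \eqref{ov} and Propositions \ref{key} and \ref{lln}, the covariation at time $\lfloor Nt\rfloor$ converges in probability to
\begin{equation}\label{cov}
\Lambda\,\Pi(f_{\xi,\xi'})\int_0^t\!\!\int e^{i(\xi+\xi')\cdot x}\mathfrak h_s\mathfrak h_s'\,\dr x\,\dr s .
\end{equation}
Since $\overline{\mathcal M(\xi)}=\mathcal M(-\xi)$, this determines all covariations of real and imaginary parts.

Formula \eqref{cov} is the covariance of the noise terms in the theorem, integrated in time and tested against $e^{i\xi\cdot x}$ and $e^{i\xi'\cdot x}$. Those noises exist. Indeed, if $f\in W$ is the covariance function of a stationary random field, then $[Z;f]\ge0$, so $\Pi(f)\ge0$ by Proposition \ref{mean}. Thus $\nu_{\rm eff}^2\ge0$ and $\Sigma$ is positive semidefinite. It is symmetric because $\Pi_0$ is even, by uniqueness.

By Proposition \ref{lln}, the nondecreasing processes $\Nd\sum_{r<\lfloor Nt\rfloor}[\bar Z_r;\psi_R]$ converge in probability to a continuous function. Their jumps therefore vanish, so $\max_{r\le Nt}a_r\to0$ and $\sum_{r\le Nt}a_r^2\to0$ in probability. In view of \eqref{four}, the martingale central limit theorem applies to any finite family of frequencies and initial data.

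Let $\mathcal M^\infty$ be the limit. We have $N(1-\chi(k))\to\mathfrak l:=\frac12\xi\cdot\mathsf H\xi$. By \eqref{parts} and the continuous mapping theorem, the modes $\hat{\mathfrak F}^N(\cdot,\xi)$ converge jointly in $C[0,T]$ to
\[
\mathcal M_t^\infty(\xi)-\mathfrak l\int_0^te^{-\mathfrak l(t-s)}\mathcal M^\infty_s(\xi)\,\dr s=\hat{\mathcal U}(t,\xi).
\]

\textbf{Step 2: a bound for all modes.} Write $\chi(k)=|\chi(k)|e^{i\varphi}$, and repeat the summation by parts with $|\chi|$ and $e^{-ij\varphi}D_j$ in place of $\chi$ and $D_j$. It gives
\[
|\hat{\mathfrak F}^N(r/N,\xi)|\le2\max_{n\le r}\Big|\mathscr B_N\sum_{j\le n}e^{-ij\varphi}D_j(k)\Big|.
\]
Burkholder's inequality, \eqref{four} and Proposition \ref{key} now show that, for large $N$ and all $\xi$,
\begin{equation}\label{unif}
\Big\|\sup_{t\le T}|\hat{\mathfrak F}^N(t,\xi)|\Big\|_{L^{2+2\eta}}\le C(1+|\xi|)^p .
\end{equation}

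\textbf{Step 3: the whole field.} Let $\xi_m$ be a point of $m^{-1}\mathbb Z^d$ nearest to $\xi$. Let $\mathfrak F^{N,m}$ have Fourier transform $\hat{\mathfrak F}^N(t,\xi_m)\mathbf 1_{|\xi|\le m}$, and define $\mathcal U^m$ in the same way. By Step 1, $\mathfrak F^{N,m}\to\mathcal U^m$ in law. The bound \eqref{unif} gives uniform integrability for each $\xi$. It also gives domination in $\xi$, since $\mathfrak s>p+d/2$. Therefore
\[
\limsup_N\E\sup_{t\le T}\|\mathfrak F^N-\mathfrak F^{N,m}\|_{H^{-\mathfrak s}}^2\le C\int\E\sup_{t\le T}|\hat{\mathcal U}(t,\xi)-\hat{\mathcal U}^m(t,\xi)|^2\,\frac{\dr\xi}{(1+|\xi|^2)^{\mathfrak s}} .
\]
By \eqref{cov} and Doob's inequality, $\xi\mapsto\hat{\mathcal U}(\cdot,\xi)$ is continuous into $L^2(\mathbb P;C[0,T])$. So the right side tends to zero as $m\to\infty$. It also bounds the distance from $\mathcal U^m$ to $\mathcal U$. Hence $\mathfrak F^N\to\mathcal U$ in law, jointly for finitely many initial data.
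\end{proof}

\begin{proof}[Proof of Theorem \ref{coef}]
(a) Let $\phi$ be smooth, equal to $0$ on $B(0,1)$ and to $1$ outside $B(0,2)$. Let $\Phi(\rho)$ be the value of $\Phi$ on the sphere of radius $\rho$, and put $\Phi_\rho=(\Phi-\Phi(\rho))\phi(\cdot/\rho)$. Then $\Phi-\Phi_\rho$ is a constant plus a compactly supported function. By invariance,
\[
\Pi_0(P_0\Phi-\Phi)=\Pi_0(P_0\Phi_\rho-\Phi_\rho).
\]
We have $|\nabla^j\Phi_\rho(z)|\le C(\rho+|z|)^{2-d-j}$ for $j=2,3$. The step $U-V$ has mean zero, exponential moments, and covariance $2\,\mathrm{Id}+O(e^{-c_0|z|})$. Taylor's formula thus gives
\[
(P_0-1)\Phi_\rho(z)=\Delta\Phi_\rho(z)+O\big((\rho+|z|)^{-d-1}\big).
\]
The error has $\Pi_0$-integral $O(1/\rho)$. On $B(0,2\rho)$, the function $\Delta\Phi_\rho$ is $O(\rho^{-d})$ with gradient $O(\rho^{-d-1})$. Outside that ball it is $O(|z|^{-d-1})$. Since $\Pi_0$ has density one,
\[
\Pi_0(\Delta\Phi_\rho)=\int_{\R^d}\Delta\Phi_\rho\,\dr x+o(1)\qquad(\rho\to\infty).
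\]
This integral is the flux of $\nabla\Phi$ at infinity, which is $c_d$.

(b) Proposition \ref{inv} provides $\bar\Pi_v$. We drop the subscript $v$. From $P=(1+\vartheta)\bar P$ and $P^r1=1+\sum_{s<r}P^s\vartheta$ we get
\[
\bar\Pi(P^r\vartheta)=\bar\Pi(\vartheta)+\sum_{s<r}\bar\Pi(\vartheta\,\bar PP^s\vartheta)=\bar\Pi(\vartheta\,\bar PP^r1)=\int\vartheta(y)\,E_y\big[e^{\sum_{s=1}^r\boldsymbol u(X_s)}\big]\bar\Pi(\dr y).
\]
By \eqref{abel} and Step 4 in the proof of Proposition \ref{inv}, the Abel means of the left side converge to $\Pi(\vartheta)$.

For the right side, Lemma \ref{lyap} with $n\to\infty$ gives $\sum_s\bar P^s\psi_R\le C$. After decreasing $\epsilon_{\rm thr}$, we thus have $\sum_s\bar P^s(e^{|\boldsymbol u|}-1)\le C|v|^{2p}\le1/2$. Expanding the product $\prod_s(1+(e^{|\boldsymbol u(X_s)|}-1))$ and using the Markov property gives $E_ye^{\sum_s|\boldsymbol u(X_s)|}\le2$. This is Khas'minskii's argument. Dominated convergence now proves the formula.

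Finally $|\Pi_v(\vartheta_v)|\le C|v|^{2p}$, by Proposition \ref{inv} and Lemma \ref{one}(a). Measurability in $v$ follows from $\Pi_v(\vartheta_v)=\lim_n\lambda(A_n\vartheta_v)$.
\end{proof}

\end{document}
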